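\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Thouless Criterion for Photon Localization beyond the Diffusive Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a density of states that is small compared with the photon transit time forces large fluctuations in transmission, at any sample length and any absorption. The effective number of transmission eigenchannels cannot exceed the density of states divided by a transit time read from the time-of-flight distribution. In a many-channel sample, the fluctuation parameter $g'$ is then at most four times the corresponding Thouless number, and the constant is optimal. We also prove a converse for lossless waveguides made of statistically equivalent slices of bounded opacity, with an extensive density of states. There the Thouless number and the conductance differ by at most a power of the length, even deep in the localized regime.
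\end{abstract}

\maketitle

The search for photon localization \cite{John} has relied on three measures of the distance to the localization threshold. The Thouless number $\delta$ compares the widths of modes with their spacing \cite{Thouless}, the conductance $g$ gives the average transmission \cite{Gang}, and the parameter $g'$ gives the inverse size of its relative fluctuations \cite{Nature}. Chabanov and Genack measured all three in a tube of randomly positioned alumina spheres \cite{CG}. They found localization in a narrow window above the first Mie resonance, and traced it to a density of states that falls faster than the transit time. However, the three parameters were shown to agree only in a sample shorter than the absorption and localization lengths. In the long absorbing sample in which the threshold was crossed, only $g'$ could be used. Later measurements related transmission to quasi-normal modes \cite{Wang}, to the number of participating eigenchannels \cite{Participation}, and to eigenchannel delay times \cite{Davy}. Localization of electromagnetic waves has since been reported in three dimensions \cite{3D}, and a strongly suppressed density of states has been found in disordered dielectric networks \cite{Networks}. It thus remains important to know what a drop in the density of states implies for transport when diffusion theory does not apply.

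In this Letter, we show that the mechanism proposed in Ref.~\cite{CG} follows from causality and the counting of modes. We derive a sharp inequality between the density of states, the time-of-flight distribution, and the moments of the transmission eigenvalues. It makes a small Thouless number a sufficient condition for crossing the threshold $g'=1$, with no assumption on the length, absorption, dimension, or positional order of the sample. We then derive a converse, which shows that in a homogeneous lossless waveguide a small conductance requires a small Thouless number.

Earlier relations of this kind are tied to particular models. Transmission fluctuations and delay times have been computed from diffusion theory \cite{Diffusive} and from random-matrix models of waveguides \cite{RMT}. In reverberant cavities, the variance of the response grows as the inverse of the modal overlap when Poisson or Gaussian-ensemble statistics are assumed for the modes \cite{Lyon}. Among rigorous results, the current through a periodically repeated one-dimensional sample is bounded by a Thouless conductance defined from Bloch bandwidths \cite{BJLP}, and the number of independent outputs of a resonator is bounded by its total number of resonances \cite{Zhang}. Our first result replaces that total by the number of modes within an inverse transit time.

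We describe a sample by its $N\times N$ field transmission matrix, expanded in quasi-normal modes,
\begin{equation}
t(\omega)=t_\infty+\sum_j\frac{u_jv_j^\dagger}{\omega-\Omega_j},
\qquad \Omega_j=\omega_j-i\gamma_j .
\label{modes}
\end{equation}
The sum may have any finite number of terms, and no constant below depends on that number. The direct term $t_\infty$ and the vectors $u_j$, $v_j$ are arbitrary. The rates $\gamma_j>0$ include both leakage and absorption. Modes may overlap strongly and need not be orthogonal. The density of states is \cite{Davy}
\begin{equation}
\rho(\omega)=\frac1\pi\sum_j\frac{\gamma_j}{(\omega-\omega_j)^2+\gamma_j^2},
\label{dos}
\end{equation}
and $\cN=2\pi\langle\rho\rangle$ is the number of modes per unit frequency $\nu$, called $N(\nu)$ in Ref.~\cite{CG}.

A frequency window is selected with an incident pulse that ends at time $\sigma=0$. We take its spectrum $p(\omega)$ to be bounded, analytic, and free of zeros in the lower half plane, with $\int|p|^2d\omega/2\pi=1$. An example is $p\propto[1+i(\omega-\omega_0)/B]^{-m}$ with $m\ge1$. Angle brackets denote the average over the weight $|p|^2d\omega/2\pi$ and over any ensemble of samples, which may consist of a single sample. Averages are assumed to be finite. Let the pulse be sent into each channel in turn, and let $F(\sigma)$ be the fraction of the mean transmitted energy that arrives after time $\sigma$. We define transit times and Thouless numbers by
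\begin{equation}
\tau_k=\int_0^\infty F(\sigma)^k\,d\sigma,\qquad
\delta_k=\frac{\cN}{6\tau_k}.
\label{times}
\end{equation}
For a pulse much shorter than the transit time, $\tau_1$ is the mean transit time $\tau$. Since the measured level width obeys $\delta\nu=1/6\tau$, $\delta_1$ is then the Thouless number $\delta=\cN/6\tau$ of Ref.~\cite{CG}. The time $\tau_2$ is the mean of the earlier of two independent arrival times, and is less sensitive to rare long delays.

The conductance is $g=\langle\Tr t^\dagger t\rangle$, and the effective number of transmission eigenchannels is $M=g^2/\langle\Tr(t^\dagger t)^2\rangle$. The total transmission for incident channel $a$ is $T_a$. With $s_a=T_a/\langle T_a\rangle$, the fluctuation parameter is $g'=2/[3\var(s_a)]$, and the localization threshold is taken to be $g'=1$ \cite{Nature}.

Our main result is that, for every $q>1$ and $k=q/(q-1)$,
\begin{equation}
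\bigl\langle\Tr(t^\dagger t)^q\bigr\rangle\ \ge\ g^q\left(\frac{\tau_k}{\cN}\right)^{q-1}.
\label{main}
\end{equation}
The case $q=2$ and the limit $q\to\infty$ give
\begin{equation}
M\le\frac{\cN}{\tau_2}=6\delta_2,\qquad g\le6\delta_1T_{\max},
\label{M}
\end{equation}
where $T_{\max}\le1$ is the supremum of the transmission eigenvalues. The idea is that light transmitted after the source is switched off must have been stored in the modes of the sample. A long delay with few modes is possible only if transmission is concentrated in few channels or at few frequencies. That late output spans no more dimensions than there are poles is Kronecker's theorem on Hankel operators, a classical source of inequalities for rational functions \cite{Peller}. The work below lies in making this count local in frequency with no error term.

To prove Eq.~(\ref{main}), we first find the spectral density of the freely decaying signals, using the Takenaka--Malmquist basis in Potapov's matrix form \cite{Potapov}. We may take $u_j\ne0$ and the $\Omega_j$ distinct, since coincident poles follow by continuity. If the input vanishes for $\sigma>0$, the output for $\sigma>0$ is a combination of the signals $u_je^{-i\Omega_j\sigma}$. Their spectra are proportional to $u_j/(\omega-\Omega_j)$. Let $\Pi$ be the orthogonal projector onto their span, and define recursively
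\begin{align}
B_j(\omega)&=1-\frac{2i\gamma_j\,\eta_j\eta_j^\dagger}{\omega-\Omega_j},\nonumber\\
e_j(\omega)&=\sqrt{\frac{\gamma_j}{\pi}}\,
\frac{B_1(\omega)\cdots B_{j-1}(\omega)\,\eta_j}{\omega-\Omega_j}.
\end{align}
Here $\eta_j$ is the unit vector for which $B_1(\Omega_j)\cdots B_{j-1}(\Omega_j)\eta_j$ is parallel to $u_j$. It exists because $\det B_l(\Omega_j)=(\Omega_j-\Omega_l^*)/(\Omega_j-\Omega_l)\ne0$. The residue of $e_j$ at $\Omega_l$, $l\le j$, is a multiple of $u_l$ and is nonzero for $l=j$. The $e_j$ therefore span the range of $\Pi$.

Each $B_j$ is unitary for real $\omega$, so $|e_j|^2$ is the $j$th Lorentzian in Eq.~(\ref{dos}). For $l<j$, the identity $\eta_l^\dagger B_l=\eta_l^\dagger(\omega-\Omega_l^*)/(\omega-\Omega_l)$ cancels the only pole of $e_l^\dagger e_j$ in the upper half plane. Since $e_l^\dagger e_j$ falls as $\omega^{-2}$, its integral vanishes. The $e_j$ are thus orthonormal, and for any scalar $h(\omega)\ge0$,
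\begin{equation}
\Tr(\Pi h\Pi)=\int h(\omega)\rho(\omega)\,d\omega .
\label{trace}
\end{equation}
The mode expansion is needed only for this step.

We next express the delayed energy as the norm of an operator on signals. A function of $\omega$ acts by multiplying the spectrum. Let $P$ project onto times $\sigma>0$. Given a bounded weight $w(\sigma)\ge0$ of compact support, let $W$ multiply the signal at time $-\sigma<0$ by $\sqrt{w(\sigma)}$, and by zero at positive times. The convolution kernel of $pt$ is the matrix of transmitted pulses. Squaring it and integrating over both time arguments gives
\begin{equation}
\overline{\|P\,p\,t\,W\|_2^2}=g\int_0^\infty w(\sigma)F(\sigma)\,d\sigma ,
\label{late}
\end{equation}
where the bar is the ensemble average and $\|A\|_r^r=\Tr(A^\dagger A)^{r/2}$.

Now split the pulse as $p=p_1p_2$, with $p_1=p^{1/q}$ and $p_2=p^{1/k}$. Both factors are bounded and analytic in the lower half plane, so they map signals confined to $\sigma<0$ into such signals. For $p_2$ this gives $Pp_2=Pp_2P$. For $p_1$ it shows that $p_1W$ produces only inputs that end by $\sigma=0$, so that $Ptp_1W=\Pi tp_1W$. Since scalar filters commute with $t$,
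\begin{equation}
P\,p\,t\,W=P\,(p_2\Pi)\,(t\,p_1W).
\label{factor}
\end{equation}
H\"older's inequality for operators \cite{Simon} bounds the norm in Eq.~(\ref{late}) by $\|p_2\Pi\|_{2k}\|tp_1W\|_{2q}$. To each factor we apply the Araki--Lieb--Thirring inequality, $\Tr(CAC)^r\le\Tr(C^rA^rC^r)$ for $A,C\ge0$ and $r\ge1$ \cite{Araki}. With Eq.~(\ref{trace}), this yields
\begin{align}
\|p_2\Pi\|_{2k}^{2k}&\le\int|p|^2\rho\,d\omega,\nonumber\\
\|tp_1W\|_{2q}^{2q}&\le\int w^q d\sigma\int|p|^2\Tr(t^\dagger t)^q\,\frac{d\omega}{2\pi}.
\end{align}
The second line is the matrix form of the Kato--Seiler--Simon inequality \cite{Simon}. Both lines contain the same spectral weight $|p|^2$, which is the reason for splitting the pulse in this way. Averaging over the ensemble with H\"older's inequality gives
\begin{equation}
g\int wF\,d\sigma\le\cN^{1/k}\Bigl[\bigl\langle\Tr(t^\dagger t)^q\bigr\rangle\int w^qd\sigma\Bigr]^{1/q}.
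\end{equation}
We take $w=F^{k-1}$ for $\sigma<\sigma_0$ and zero otherwise. Then $wF=w^q=F^k$ on that interval, and letting $\sigma_0\to\infty$ proves Eq.~(\ref{main}).

The proof is unchanged if $t$ is multiplied by a bounded scalar function analytic in the lower half plane, since that function can be joined to $p_1$. A variation of the mean transmission across the window can therefore be divided out before $F$ and the moments are computed.

We now turn to fluctuations. Let the incident wave be uniformly distributed over unit vectors. This is equivalent to fixing the incident channel when the ensemble mixes channels isotropically. Then $\langle T_a\rangle=g/N$ and
\begin{equation}
\langle T_a^2\rangle=\frac{\langle(\Tr t^\dagger t)^2\rangle+\langle\Tr(t^\dagger t)^2\rangle}{N(N+1)} .
\end{equation}
Since $\langle(\Tr t^\dagger t)^2\rangle\ge g^2$, we have $\var(s_a)\ge(N/M-1)/(N+1)$. Equation~(\ref{M}) then gives, for $6\delta_2<N$,
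\begin{equation}
g'\le4\delta_2\,\frac{N+1}{N-6\delta_2}.
\label{gprime}
\end{equation}
For large $N$, the threshold $g'=1$ is reached whenever $\delta_2\le1/4$. No averaging over channels is needed for a weaker statement. The proof of Eq.~(\ref{main}) also applies to a single element of $t$, so the normalized intensity $s_{ab}$ for any fixed source and detector obeys $\var(s_{ab})\ge\tau_2/\cN-1$, with $\tau_2$ measured for that pair.

The constants in Eqs.~(\ref{main}), (\ref{M}), and (\ref{gprime}) cannot be improved. Consider a one-way line that delays $M$ of the $N$ channels by $\tau_0$ and blocks the others. It is the $l\to\infty$ limit of the filters $[(1+i\omega\tau_0/2l)/(1-i\omega\tau_0/2l)]^l$, for which Eq.~(\ref{dos}) gives $\cN\to M\tau_0$. Here $g=\Tr(t^\dagger t)^q=M$, and $\tau_k/\tau_0\to1$ for a short pulse, so all three relations become equalities.

The bound also has the correct order in the two familiar limits. For a long diffusive sample, $F=2\sum_{j\ge1}(-1)^{j+1}e^{-j^2\pi^2D\sigma/L^2}$, where $D$ is the diffusion coefficient and $L$ the length. This gives $\tau_1=L^2/6D$ and $\tau_2=(1/3-\pi^{-1}\ln2)L^2/D$. Equation~(\ref{gprime}) then reads $g'\le5.9\,\delta$ for large $N$, while diffusion theory gives $g'=\delta$. For well-separated lines of equal height and half-width $\gamma$, one has $\langle s_{ab}^2\rangle=1/(\cN\gamma)$ and $\tau_2=1/(4\gamma)$, so the bound lies a factor of four below the exact value.

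The time $\tau_2$ can be obtained from the kind of data taken in Ref.~\cite{CG}. For a short pulse, the normalized field correlation function with frequency shift is the Fourier transform of the time-of-flight distribution \cite{Drake}. Hence $C(\Delta)=1+i\Delta\int_0^\infty Fe^{i\Delta\sigma}d\sigma$, and Parseval's theorem gives
\begin{equation}
\tau_2=\int_{-\infty}^\infty\frac{|1-C(\Delta)|^2}{\Delta^2}\,\frac{d\Delta}{2\pi}.
\end{equation}
It can also be bounded using only $\tau_1$ and the mean square arrival time $\mu=2\int_0^\infty\sigma F\,d\sigma$. For any $b>0$,
\begin{equation}
b\tau_1-\frac\mu2\le\int_0^b(b-\sigma)F\,d\sigma\le\Bigl(\frac{\tau_2b^3}{3}\Bigr)^{1/2}.
\end{equation}
The choice $b=3\mu/2\tau_1$ gives $\delta_2\le(9\mu/8\tau_1^2)\,\delta_1$.

These relations give a precise form to the balance between density of states and transit time near a Mie resonance. The tube of Ref.~\cite{CG} has $N\simeq29$ near 10~GHz. By Eq.~(\ref{gprime}), the threshold must be crossed in any window where $\delta_2\le0.23$, that is, where $\cN\le1.38\,\tau_2$. This holds however strong the absorption, provided $\cN$ and $\tau_2$ refer to the same absorbing sample. Conversely, wherever $g'>1$, the density of states must exceed $1.38\,\tau_2$. A peak in $\tau_2$ without localization thus requires a correspondingly large density of states.

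We now ask whether small transmission implies a small Thouless number. With absorption it does not, since an attenuator at the output lowers $g$ and leaves $\delta$ unchanged. We therefore consider lossless reciprocal samples, and from here on average over the ensemble at a fixed frequency. The scattering matrix and the Wigner--Smith matrix \cite{Smith} are
\begin{equation}
S=\begin{pmatrix}r&t'\\t&r'\end{pmatrix},\quad
Q=-iS^\dagger\partial_\omega S=\begin{pmatrix}Q_{LL}&Q_{LR}\\Q_{RL}&Q_{RR}\end{pmatrix}.
\end{equation}
For a causal lossless scatterer $Q\ge0$ and $\cN=\langle\Tr Q\rangle$. The mean transit time is the intensity-weighted phase derivative, $\tau=\langle{\rm Im}\Tr t^\dagger\partial_\omega t\rangle/g$, and $\delta=\cN/6\tau$.

The equation $\partial_\omega S=iSQ$ gives $\partial_\omega t=i(tQ_{LL}+r'Q_{RL})$ and $\partial_\omega t'=i(t'Q_{RR}+rQ_{LR})$. In ${\rm Im}\Tr(t^\dagger\partial_\omega t+t'^\dagger\partial_\omega t')$, the off-diagonal blocks cancel because $t'^\dagger r=-r'^\dagger t$. Since $t'=t^T$,
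\begin{equation}
2g\tau=\bigl\langle\Tr(t^\dagger t\,Q_{LL})+\Tr(t'^\dagger t'\,Q_{RR})\bigr\rangle .
\label{identity}
\end{equation}
This is the known decomposition of the transit time into eigenchannel delay times \cite{Brandbyge,Davy}. The right side is at most $\cN$, so $g\le3\delta$, with equality for an empty tube. What has been missing is a general bound in the other direction.

Let the waveguide be a chain of $n$ lossless slices, with neighbors coupled through $N$ channels. The slices are drawn from a stationary sequence. They may be resonant, strongly scattering, anisotropic, and mutually correlated. The opacity of slice $j$ is $\kappa_j=\|t_j^{-1}\|$, the inverse of its smallest transmission amplitude, which we take to be finite with probability one. Let $\cN_n$ be the mean density of states of $n$ slices. For $K\ge1$, let $\epsilon_n(K)$ be the part of $\cN_n$ contributed by configurations with $\kappa_1>K$ or $\kappa_n>K$. Our second result is
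\begin{equation}
\frac g\delta\ \ge\ \frac{3\,[\cN_n-\cN_{n-1}-\epsilon_n(K)]_+^2}{4K^2\,\cN_n(\cN_{n-1}+\cN_1)},
\label{converse}
\end{equation}
where $[x]_+=\max(x,0)$. If the opacity never exceeds $K$ and the density of states is extensive, $\cN_n=n\cN_1$, then at every length
\begin{equation}
\frac{3\delta}{4K^2n^2}\ \le\ g\ \le\ 3\delta .
\label{twosided}
\end{equation}
The reason is that the states excited from the right must grow in number when the sample is extended on the left. They can do so only through waves that cross the whole sample.

To prove Eq.~(\ref{converse}), note that a slice with incoming amplitudes $c_j$ and outgoing amplitudes $d_j=S_jc_j$ obeys $c_j^\dagger Q_jc_j=-i(d_j^\dagger\partial_\omega d_j-c_j^\dagger\partial_\omega c_j)$. On summing over slices, the terms from internal interfaces cancel. Hence $Q=\Psi^\dagger\Psi$, where $\Psi=(\Psi_L,\Psi_R)$ maps the waves incident from left and right to the list of vectors $Q_j^{1/2}c_j$.

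Call the first slice $Y$ and the remaining chain $X$. Unlabeled matrices refer to the whole sample. For incidence from the right, let $\beta$ be the matrix of amplitudes passing from $X$ into $Y$. Then $t'=t'_Y\beta$, and the wave $r'_Y\beta$ returns to $X$, so that
\begin{equation}
\Psi_R=\Psi^X_R+\Phi\beta,\qquad \Phi=\Psi^X_Lr'_Y+\Psi^Y_R .
\end{equation}
The two terms of $\Phi$ belong to different slices and are orthogonal, which gives $\|\Phi\|_2^2\le\Tr Q^X_{LL}+\Tr Q^Y_{RR}$. Expanding $\|\Psi_R^X\|_2^2=\|\Psi_R-\Phi\beta\|_2^2$ and dropping the term $\|\Phi\beta\|_2^2$, we find
\begin{align}
\Tr Q_{RR}-\Tr Q^X_{RR}
&\le2\,{\rm Re}\Tr\bigl[(\Psi_Rt'^\dagger)^\dagger\,\Phi\,(t'_Y)^{-1}\bigr]\nonumber\\
&\le2\kappa_1\bigl[\Tr(t'^\dagger t'Q_{RR})\bigr]^{1/2}\|\Phi\|_2 .
\label{step}
\end{align}
We use this when $\kappa_1\le K$, and otherwise bound the left side by $\Tr Q_{RR}$. Removing the last slice instead gives the same estimate with left and right exchanged. We add the two estimates, average, and apply the Cauchy--Schwarz inequality. By stationarity, the two shortened chains have the same distribution, as do the two end slices. With Eq.~(\ref{identity}), the result is
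\begin{equation}
\cN_n-\cN_{n-1}-\epsilon_n(K)\le2K\bigl[2g\tau\,(\cN_{n-1}+\cN_1)\bigr]^{1/2}.
\end{equation}
Substituting $\tau=\cN_n/6\delta$ proves Eq.~(\ref{converse}).

Resonant slices can be nearly perfect mirrors for one channel, so it is useful that Eq.~(\ref{converse}) does not require bounded opacity. As an example, take independent slices separated by independent, uniformly distributed phase shifts that are common to all channels and constant in frequency. Illuminate all $2N$ channels incoherently with unit flux, and set $z=r'_Yr_X$. By unitarity, the wave entering $X$ from $Y$ has covariance
\begin{equation}
(1-z)^{-1}+(1-z^\dagger)^{-1}-1 ,
\end{equation}
and its correlation with the wave incident from the right is $(1-z)^{-1}r'_Yt'_X$. The phase between $Y$ and $X$ multiplies $r'_Y$, and $\|z\|<1$, so these quantities average to 1 and 0. The same holds for the waves entering $Y$. The phase average of $\Tr Q$ is therefore $\sum_j\Tr Q_j$. It follows that $\cN_n=n\cN_1$ and
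\begin{equation}
\epsilon_n(K)\le2\langle\Tr Q_1;\,\kappa_1>K\rangle+2n\cN_1\,{\rm Prob}(\kappa_1>K),
\end{equation}
where the first average is restricted to the stated event. If $\langle\ln\kappa_1\rangle$ is finite, then $\epsilon_n(e^{\alpha n})\to0$ for every $\alpha>0$. Equation~(\ref{converse}) and $g\le3\delta$ then give $n^{-1}\ln(\delta/g)\to0$. The Thouless number and the conductance thus decay at the same exponential rate, even when the opacity has an arbitrary power-law tail.

Finally, $T_a\le1$ implies $\langle s_a^2\rangle\le N/g$, and so $g'\ge2g/3N$. Under the conditions of Eq.~(\ref{twosided}), this gives $g'\ge\delta/(2NK^2n^2)$. Exponentially large fluctuations in such a waveguide therefore require an exponentially small Thouless number.

In conclusion, we have extended the connection between the Thouless number, the conductance, and transmission fluctuations beyond the short, weakly absorbing samples in which it was measured. A drop in the density of states relative to the transit time forces large fluctuations at any length and absorption, through an inequality whose constant is optimal. In homogeneous lossless waveguides, $\delta$ and $g$ bound each other at every length. The results are analytic, and we have not reanalyzed the data of Ref.~\cite{CG}. They do not predict where in frequency a given medium will lose states, and we do not claim that the power $n^2$ in Eq.~(\ref{twosided}) is the best possible. They do show that any window in which the density of states falls far enough below the transit time $\tau_2$ is one in which the threshold $g'=1$ is crossed.

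\end{document}
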